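# A short proof of the classification of minimal and minimal invariant Markov bases of decomposable models

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Hara, Aoki and Takemura describing all minimal and all minimal invariant Markov bases of a decomposable model. The proof uses one operation, the exchange of connected components between two observations. This operation parametrizes the fibers of sample size two, labels the orbits of primitive moves and connects every fiber. The only result assumed is that a chordal graph has a perfect numbering.

## 1. Introduction

A Markov basis supplies the steps of a random walk on the contingency tables with prescribed marginals, and so makes conditional tests feasible (Diaconis and Sturmfels (1998)). For decomposable models, primitive moves suffice (Dobra (2003); Hoşten and Sullivant (2002); Geiger *et al.* (2006)). Hara *et al.* (2010) determined which sets of primitive moves suffice without redundancy. Minimal Markov bases correspond to spanning trees of the fibers of sample size two, and minimal invariant Markov bases correspond to bases of certain vector spaces over GF(2). See also the monograph of Aoki *et al.* (2012).

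Their proof rests on three earlier results: Dobra's theorem, the structure theory of minimal Markov bases (Takemura and Aoki (2004)) and that of minimal invariant Markov bases (Aoki and Takemura (2008)). It determines the fibers of sample size two by an induction on generating sets. It then passes to representative fibers and their stabilizers, reduces to the complete independence model, and translates sequences of moves into products of group elements.

Our purpose is to prove the classification (Theorems 1, 3, 5 and 6 of Hara *et al.* (2010)) without these inputs and reductions. There are two simplifications. First, we attach to a primitive move its *type*, which records where its cells differ. The type is both a complete invariant of the orbit of the move and the difference of its endpoints in a vector space. This replaces the group theory. Second, a shortest path argument shows that an observation can be corrected one variable at a time inside fibers of sample size two. This replaces Dobra's theorem, and it involves no decomposition of the model or lifting of moves from submodels, as in Hoşten and Sullivant (2002) or Sullivant (2007).

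Several ingredients have earlier sources. The classification and the role of GF(2) are due to Hara *et al.* (2010). The proof of Lemma 1 is essentially the swapping argument of Takemura and Hara (2007). Develin and Sullivant (2003) related moves of degree two to graph separations for binary graph models, and they used the familiar strategy of creating a common observation and cancelling it. Exchanging a connected component is the idea of Kempe chains. Ohsugi *et al.* (2023) apply it to toric ideals of stable sets, and our Lemma 3 and Section 5 parallel their arguments for Meyniel graphs and perfectly orderable graphs.

Section 2 fixes notation. Section 3 treats fibers of sample size two, and Section 4.1 completes the proof of the classification. The remaining parts give applications, to uniqueness and Dobra's basis in Section 4.2 and to Gröbner bases in Section 5. Section 6 contains some remarks.

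## 2. Preliminaries

Let $\Delta=\{1,\dots,m\}$ be the set of variables, where $\delta$ has the levels $0,\dots,I_\delta-1$. We assume $I_\delta\ge2$, since a variable with one level can be deleted. A *cell* is a vector $i=(i_1,\dots,i_m)$ of levels. We write $1_E$ for the cell equal to $1$ on $E\subset\Delta$ and to $0$ elsewhere, and we put
$$\Delta(i,j)=\{\delta\mid i_\delta\ne j_\delta\}.$$
A *table* $\mathbf n$ is a finite multiset of cells, identified with its vector of frequencies. The table consisting of $i$ and $j$ is written $(i)(j)$. The $D$-*marginal* of a table is the multiset of the restrictions of its cells to $D\subset\Delta$.

A hierarchical model is given by a family $\mathcal D$ of sets covering $\Delta$. Its graph $\mathcal G$ joins two variables when some $D\in\mathcal D$ contains both. The subgraph induced on $U$ is $\mathcal G(U)$, and $c(U)$ is its number of connected components. The *fiber* of a table consists of all tables with the same $D$-marginals for all $D\in\mathcal D$. In particular, fibers are non-empty. The *degree* of a fiber is the common sample size of its tables.

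A *move* is the difference of two distinct tables in a fiber. Except in Section 5, moves are taken up to sign. A move is *primitive* if it equals $(i)(j)-(k)(l)$ for four distinct cells. A set $\mathcal M$ of moves makes each fiber into a graph, in which two tables are adjacent when their difference lies in $\mathcal M$. A finite set $\mathcal M$ is a *Markov basis* if all these graphs are connected, and it is *minimal* if no proper subset is a Markov basis.

The group $G=S_{I_1}\times\dots\times S_{I_m}$ acts on moves by permuting levels, and $G(\mathbf z)$ denotes the orbit of $\mathbf z$. A union of orbits is called *invariant*. An invariant Markov basis is *minimal invariant* if no proper invariant subset is a Markov basis.

The model is *decomposable* if $\mathcal G$ is chordal and $\mathcal D$ is its set of maximal cliques. Every chordal graph has a *perfect numbering*, that is, a numbering of the vertices for which each set
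$$P_\delta=\{\gamma<\delta\mid \gamma\text{ is adjacent to }\delta\}$$
is complete (Dirac (1961); Fulkerson and Gross (1965)). For a decomposable model we number the variables in this way.

## 3. Degree two fibers and types of moves

In this section the hierarchical model is arbitrary. Let $U\subset\Delta$ be non-empty. A *split* of $U$ is an unordered pair $[E]=\{E,U\setminus E\}$, where $E$ is a possibly empty union of components of $\mathcal G(U)$. With the addition
$$[E]+[E']=[E\mathbin\triangle E']$$
given by symmetric difference, the splits form a vector space $\mathcal V(U)$ over GF(2). It is $\mathrm{GF}(2)^{c(U)}$ modulo the all-ones vector, so its dimension is $c(U)-1$.

For cells $i,j$ and $E\subset\Delta(i,j)$, let $i^E,j^E$ be the cells obtained from $i,j$ by exchanging their levels on $E$.

**Lemma 1.** *Let $U=\Delta(i,j)\neq\varnothing$. Then*
$$[E]\longmapsto\mathbf n_{[E]}=(i^E)(j^E)$$
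*is a bijection from $\mathcal V(U)$ onto the fiber of $(i)(j)$. In particular, this fiber has $2^{c(U)-1}$ elements.*

**Proof.** The tables with the same one-dimensional marginals as $(i)(j)$ are the tables $(i^E)(j^E)$ with $E\subset U$, and such a table determines $E$ up to complementation in $U$. If $D$ misses $E$ or misses $U\setminus E$, the exchange preserves the $D$-marginal. If $D$ meets both, it does not, because the restriction of $i^E$ to $D$ differs from those of $i$ and $j$. Thus the table lies in the fiber exactly when no edge joins $E$ to $U\setminus E$. □

A table $(i)(i)$ is alone in its fiber, and distinct tables in Lemma 1 have no cell in common. Hence primitive moves correspond one-to-one, through their positive and negative parts, to pairs of distinct tables in a common degree two fiber.

Define the *type* of a primitive move by
$$\tau\big((i)(j)-(k)(l)\big)=\{\Delta(i,k),\Delta(i,l)\}.$$
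In the notation of Lemma 1, the cell $i^E$ differs from $i^{E'}$ exactly on $E\mathbin\triangle E'$, and from $j^{E'}$ exactly on the rest of $U$. Therefore
$$\tau(\mathbf n_v-\mathbf n_w)=v+w\qquad(v\ne w\in\mathcal V(U)).\tag{3.1}$$
This also shows that the type is a non-zero split, independent of the sign of the move and of the order in which the cells of each table are listed. Every non-zero split $v=\{E,U\setminus E\}$ occurs, as the type of
$$\mathbf z_v=(1_\varnothing)(1_U)-(1_E)(1_{U\setminus E}).$$

**Lemma 2.** *The primitive moves of type $v$ form the orbit $G(\mathbf z_v)$.*

**Proof.** Permuting levels preserves the set of variables on which two cells differ, and so preserves types. Conversely, let $(i)(j)-(i^E)(j^E)$ have type $v=\{E,U\setminus E\}$. Permute the levels so that $i$ becomes $1_\varnothing$ and $j$ becomes $1_U$. The move then becomes $\mathbf z_v$. □

## 4. Markov bases of decomposable models

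From now on the model is decomposable.

### 4.1. Minimal and minimal invariant bases

We first show how to bring a cell one variable closer to a target.

**Lemma 3.** *Let $\mathbf n,\mathbf n'$ lie in one fiber, let $j\in\mathbf n$ and $i\in\mathbf n'$ be distinct cells, and put $\delta=\min\Delta(i,j)$. Then $\mathbf n$ has a cell $k\neq j$ such that some table in the fiber of $(j)(k)$ has a cell agreeing with $i$ on $\{1,\dots,\delta\}$.*

**Proof.** The complete set $P_\delta\cup\{\delta\}$ lies in a member of $\mathcal D$, so some $k\in\mathbf n$ agrees with $i$ on it. Then $j$ and $k$ agree on $P_\delta$ and differ at $\delta$. Let $\Gamma$ be the component of $\mathcal G(\Delta(j,k))$ containing $\delta$.

We claim that $\delta=\min\Gamma$. Otherwise take a shortest path in $\Gamma$ from $\delta$ to a smaller vertex. Its second vertex exceeds $\delta$, because $\Gamma$ misses $P_\delta$. Its largest vertex $\gamma$ is therefore interior. The two neighbors of $\gamma$ on the path lie in $P_\gamma$, so they are adjacent and the path can be shortened, a contradiction.

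Now exchange the levels of $j$ and $k$ on $\Gamma$. By Lemma 1 the result lies in the fiber of $(j)(k)$. The exchange keeps $j_1,\dots,j_{\delta-1}$ and replaces $j_\delta$ by $k_\delta=i_\delta$. □

We can now prove the classification.

**Theorem 1.** *For a decomposable model the following hold.*

(i) *A finite set of moves is a Markov basis if and only if it connects every degree two fiber.*

(ii) *The minimal Markov bases are exactly the sets obtained by choosing a spanning tree on each degree two fiber and taking the moves given by the edges. Different fibers contribute disjoint sets of moves.*

(iii) *The minimal invariant Markov bases are exactly the sets*
$$\bigcup_{\varnothing\ne U\subset\Delta}\ \bigcup_{v\in B_U}G(\mathbf z_v),\tag{4.1}$$
*where each $B_U$ is a basis of $\mathcal V(U)$. The orbits in (4.1) are distinct, so $U$ contributes $c(U)-1$ of them.*

**Proof.** (i) Necessity is clear. Suppose that $\mathcal M$ connects every degree two fiber. Then, in any table, moves from $\mathcal M$ can replace two cells by any other pair in their fiber. Let $\mathbf n,\mathbf n'$ lie in one fiber of positive degree, and fix $i\in\mathbf n'$. At most $m$ applications of Lemma 3 connect $\mathbf n$ to a table containing $i$. Remove one copy of $i$ from this table and from $\mathbf n'$. By induction on the degree, the remaining tables are joined by a path. Adding $i$ to every table on that path finishes the proof.

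(ii) By (i), moves that are not primitive can be discarded from any Markov basis. Each primitive move is a single edge in a single degree two fiber. So, again by (i), a set of primitive moves is a minimal Markov basis exactly when it gives a minimal connected graph, that is, a tree, on each such fiber.

(iii) Discarding the moves that are not primitive preserves invariance. By Lemma 2, the invariant sets of primitive moves are the sets (4.1) with arbitrary, uniquely determined subsets $B_U\subset\mathcal V(U)\setminus\{0\}$. Consider the fiber of $(i)(j)$ with $\Delta(i,j)=U$. By (3.1), its tables $\mathbf n_v$ and $\mathbf n_w$ are adjacent exactly when $v+w\in B_U$. Hence the fiber is connected exactly when $B_U$ spans $\mathcal V(U)$. Every non-empty $U$ occurs, so by (i) the set (4.1) is a Markov basis exactly when every $B_U$ spans. It is minimal invariant exactly when every $B_U$ is a minimal spanning set, that is, a basis. □

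Lemma 1 and part (ii) are Theorems 1 and 3 of Hara *et al.* (2010). To read part (iii) as their Theorems 5 and 6, list the components $\Gamma_1,\dots,\Gamma_c$ of $\mathcal G(U)$. Write each split as $[E]$ with $E\cap\Gamma_1=\varnothing$, and record which of $\Gamma_2,\dots,\Gamma_c$ lie in $E$. This identifies $\mathcal V(U)$ with $\mathrm{GF}(2)^{c-1}$ and the $\mathbf z_v$ with their representative moves.

They also state the result for the single fiber of $(1_\varnothing)(1_U)$, under the group that interchanges $0$ and $1$ on unions of $\Gamma_2,\dots,\Gamma_c$. This group acts by the translations $\mathbf n_v\mapsto\mathbf n_{v+w}$. By (3.1) its orbits on the moves of the fiber are again the types, so the proof of (iii) gives that statement as well.

***Example 1 (Three independent variables).*** Let $\mathcal D=\{\{1\},\{2\},\{3\}\}$. Each two-element set has one non-zero split. The set $\{1,2,3\}$ has three, any two of which form a basis. Whatever the numbers of levels, there are thus three minimal invariant Markov bases, each with five orbits.

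### 4.2. Uniqueness and Dobra's basis

The next two corollaries recover Corollary 1 and Theorems 4 and 7 of Hara *et al.* (2010).

**Corollary 1.** *Let $\mathcal M$ be any invariant Markov basis of primitive moves. The following are equivalent:* (a) *$c(U)\le2$ for all $U$;* (b) *the minimal Markov basis is unique;* (c) *$\mathcal M$ is a minimal Markov basis.*

**Proof.** Under (a), every degree two fiber has at most two elements, and Theorem 1 gives (b) and (c). Suppose that $d=c(U)-1\ge2$ for some $U$. A corresponding fiber has $2^d\ge4$ elements, so it carries several spanning trees. Moreover, each of its tables has at least $d$ neighbors under $\mathcal M$, so the graph given by $\mathcal M$ is not a tree. □

A *clique tree* $\mathcal T$ is a tree on $\mathcal D$ in which the cliques containing any given variable form a subtree. For an edge $e$, let $V_e$ and $V_e'$ be the unions of the cliques on its two sides. Dobra's basis $\mathcal M^{\mathcal T}$ consists of the primitive moves of all the models $\{V_e,V'_e\}$.

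**Corollary 2.** *$\mathcal M^{\mathcal T}$ is an invariant Markov basis. It is minimal invariant if and only if $\mathcal T$ is a path.*

**Proof.** By Lemmas 1 and 2, applied to the models $\{V_e,V'_e\}$, the set $\mathcal M^{\mathcal T}$ has the form (4.1) with
$$B_U=\{[U\cap V_e]\mid U\cap V_e\cap V'_e=\varnothing\}\setminus\{0\}.$$
The cliques meeting a component $\Gamma$ of $\mathcal G(U)$ form a subtree $\mathcal T_\Gamma$, and different components give vertex-disjoint subtrees. Fix $\Gamma$, and let $e$ run over the edges with exactly one end in $\mathcal T_\Gamma$, taking $V_e$ on the side away from $\mathcal T_\Gamma$. Such an edge lies in none of the subtrees, so $U\cap V_e\cap V'_e=\varnothing$. The sets $U\cap V_e$ are disjoint and have union $U\setminus\Gamma$. Hence $[\Gamma]=\sum_e[U\cap V_e]$, and $B_U$ spans $\mathcal V(U)$.

If $\mathcal T$ is a path, take every $V_e$ toward the same end. The sets $U\cap V_e$, together with $U$, form a chain. Distinct non-empty members of a chain have linearly independent indicator vectors, so $B_U$ is independent in $\mathcal V(U)$.

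Otherwise $\mathcal T$ has three leaves. Each contains a variable lying in no other clique. Let $U$ consist of one such variable from each. The three leaf edges give three distinct elements of $B_U$, whereas $\dim\mathcal V(U)=2$. □

## 5. Gröbner bases of decomposable models

Theorem 9 of Hara *et al.* (2010), stated without a detailed proof, gives a reduced Gröbner basis that is also a minimal Markov basis. Lemma 3 yields such a basis for every perfect numbering.

Order the cells lexicographically, with variable $1$ the most significant. Order tables first by sample size. For equal sample sizes, put $\mathbf n'\prec\mathbf n$ if $\mathbf n'$ has the larger frequency at the first cell where the frequencies differ. When tables are read as monomials, this is a reverse lexicographic term order. The standard monomials of the toric ideal of the model are the least tables of the fibers. Write $\mathbf n^*$ for the least table in the fiber of $\mathbf n$.

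**Theorem 2.** *The moves $\mathbf n-\mathbf n^*$, where $\mathbf n\ne\mathbf n^*$ has sample size two, form the reduced Gröbner basis for $\prec$. They also form a minimal Markov basis.*

**Proof.** We must show that every table $\mathbf n\neq\mathbf n^*$ contains a pair of cells that is not least in its fiber. Cancel the common part of $\mathbf n$ and $\mathbf n^*$. Let $j$ and $i$ be the first cells of what remains of $\mathbf n$ and $\mathbf n^*$, respectively. Since $\mathbf n^*\prec\mathbf n$, the cell $i$ precedes $j$, so $i_\delta<j_\delta$ for $\delta=\min\Delta(i,j)$.

Apply Lemma 3 to the two remainders. It gives a pair $(j)(k)$ in $\mathbf n$, with $k$ after $j$, whose fiber contains a table having a cell before $j$. That table is smaller than $(j)(k)$, as required.

The basis is reduced because its leading terms are distinct and of equal degree, and its trailing terms are standard. It forms a star on each degree two fiber, so it is a minimal Markov basis by Theorem 1(ii). □

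## 6. Concluding remarks

Decomposability enters the proof of Theorem 1 only through Lemma 3. For any hierarchical model, the proofs of parts (ii) and (iii) describe the minimal and the minimal invariant sets of moves that connect all degree two fibers. Since types do not refer to levels, the invariant description depends on the graph alone. In particular, every minimal invariant Markov basis of a decomposable model has
$$\sum_{\varnothing\ne U\subset\Delta}\big(c(U)-1\big)$$
orbits, for all $I_1,\dots,I_m\ge2$.
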